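\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage{hyperref}
\usepackage{setspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A Short Proof of the Thermodynamic Limit for the Mallows Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
In the Mallows model, a permutation $\pi\in S_n$ receives a factor $q$ for each of its
inversions. Starr proved that, for $q=1-\beta/n$, the empirical measure of the points
$(i/n,\pi_i/n)$ converges to an explicit density. We give a short, elementary proof.
Let $h$ count the $i\leq a$ with $\pi_i\leq b$, and let $[k]=1+q+\dots+q^{k-1}$.
As $a$ increases, the difference $[h]-[a][b]/[n]$ has an exactly linear drift, directed
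towards zero. So its second moment is $O(n)$. This gives the law of large numbers and the
formula for the limit at the same time, for every real $\beta$.

\vspace{8pt}
\noindent
{\small \bf MSC numbers: 60B15, 60C05, 82B05}
\end{abstract}

\maketitle

\section{Introduction and Main Results}

An inversion of a permutation $\pi=(\pi_1,\dots,\pi_n)\in S_n$ is a pair of positions $i<j$
with $\pi_i>\pi_j$. We write $d(\pi,e)$ for the number of inversions, which is also the
Coxeter distance from $\pi$ to the identity. For $q>0$, the Mallows measure \cite{Mallows} is
$$
\PP_n^q(\pi)\, =\, \frac{q^{d(\pi,e)}}{P_n(q)}\, ,\quad\text{where}\quad
P_n(q)\, =\, \sum_{\sigma\in S_n} q^{d(\sigma,e)}\, .
$$
In \cite{Starr}, Starr determined the macroscopic shape of the graph of $\pi$ when $1-q$ is of
order $1/n$. His Theorem 1.1 is the case $q_n=1-\beta/n$ of the following statement.

\begin{thm}
\label{thm:main}
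Let $\beta\in\R$, and let $q_n>0$ satisfy $n(1-q_n)\to\beta$. If $f:[0,1]^2\to\R$ is continuous
and $\epsilon>0$, then
$$
\lim_{n\to\infty}\PP_n^{q_n}\left\{\left|\frac1n\sum_{i=1}^n f(i/n,\pi_i/n)
-\int_{[0,1]^2} f(x,y)u(x,y)\,dx\,dy\right|>\epsilon\right\}\, =\, 0\, .
$$
Here $u\equiv1$ if $\beta=0$, and otherwise
\begin{equation}
\label{eq:u}
u(x,y)\, =\, \frac{(\beta/2)\sinh(\beta/2)}
{\big(e^{\beta/4}\cosh(\beta(x-y)/2)-e^{-\beta/4}\cosh(\beta(x+y-1)/2)\big)^2}\, .
\end{equation}
\end{thm}

We deduce this from one inequality, valid for finite $n$. Define the $q$-integers and the height
function by
$$
[k]\, =\, \sum_{j=0}^{k-1}q^j\quad\text{and}\quad
h(a,b)\, =\, |\{i\leq a\, :\, \pi_i\leq b\}|\, ,
$$
and let $\E$ denote expectation with respect to $\PP_n^q$.

\begin{proposition}
\label{prop:key}
For all $n\geq1$, all $q>0$ and all $a,b\in\{0,\dots,n\}$,
$$
\E\left(\Big([h(a,b)]-\frac{[a][b]}{[n]}\Big)^{2}\right)\, \leq\, \frac{a}{4}\,\max\{1,q^{2n}\}\, .
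$$
\end{proposition}

Theorem \ref{thm:main} already has several proofs. Starr used a mean-field variational principle,
and solved the resulting Liouville equation. A variational problem also follows from the large
deviation principle for permutations, due to Trashorras \cite{Trashorras} and developed by
Mukherjee \cite{Mukherjee} and by Kenyon, Kr\'al', Radin and Winkler \cite{KKRW}. (This is the
route taken in the survey of Borga, F\'eray and Winkler \cite{BFW}.) Starr and Walters
\cite{StarrWalters} found the optimizer without a PDE, by cutting the square into four rectangles.
For $\beta>0$, Bufetov and Chen \cite{BufetovChen} obtained the limit from the exact law of $h(a,b)$,
using asymptotics of $q$-Pochhammer symbols and dilogarithm identities.

The closest work to ours, and the simplest earlier proof that we know, is that of Jasi\'nska and
R\'ath \cite{JasinskaRath}. They reveal $\pi_1,\pi_2,\dots$ in order, and compare the Markov chain
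$a\mapsto h(a,b)$ with the solution of a nonlinear ODE. The comparison uses a cutoff near $a=n$,
where the ODE is singular, a bound on the discretization error, Doob's decomposition and maximal
inequality, and a discrete Gronwall argument. We start from the same chain, but follow $[h]$ in
place of $h$. The drift is then exactly linear and contracting, so the ODE and all of these
comparison steps drop out. The price is generality: their method covers other card-picking models,
whereas ours relies on the geometric weights.

Exponentiating a height function in order to linearize its evolution is an old idea. For the
dynamics of the exclusion process, it is G\"artner's discrete Cole-Hopf transform \cite{Gartner}.
Our contribution is the observation that, with the position $a$ playing the role of time, it reduces
Starr's theorem to a few lines. The proof occupies Sections \ref{sec:Mallows} to \ref{sec:proof},
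and assumes nothing from the works above. We first illustrate it at $q=1$.

\section{Toy Model: Sampling Without Replacement}

When $q=1$, the values $\pi_1,\pi_2,\dots$ are uniform draws, without replacement, from an urn of
$n$ balls. Call the balls $1,\dots,b$ red. After $i$ draws we hold $h_i=h(i,b)$ red balls, and the
next one is red with probability $(b-h_i)/(n-i)$. This is an affine function of $h_i$, and so the
surplus $\Delta_i=h_i-ib/n$ satisfies
$$
\E(\Delta_{i+1}\mid\pi_1,\dots,\pi_i)\, =\, \Big(1-\frac1{n-i}\Big)\Delta_i\, .
$$
Each draw shrinks the old surplus, and adds noise of variance at most $1/4$. Hence
$\E(\Delta_a^2)\leq a/4$. As we show next, the same calculation works for every $q$, once
the integers are replaced by $q$-integers.

\section{Application to the Mallows Model}
\label{sec:Mallows}

Fix $n$, $q$ and $b$, and again write $h_i=h(i,b)$. We begin with the chance of drawing a red ball.
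This is a well-known consequence of the sequential sampling algorithm for the Mallows measure.
(See Gnedin and Olshanski \cite{GO} for the algorithm, and Section 3 of either \cite{BufetovChen} or
\cite{JasinskaRath} for the formula.)

\begin{lemma}
\label{lem:step}
For $0\leq i<n$,
$$
\PP_n^q\{\pi_{i+1}\leq b\mid\pi_1,\dots,\pi_i\}\, =\, \frac{[b-h_i]}{[n-i]}\, .
$$
\end{lemma}

\begin{proof}
The values $\pi_1,\dots,\pi_i$ determine the number of inversions whose left position is at most $i$.
If $\pi_{i+1}$ is the $k$th smallest of the $n-i$ unused values, then exactly $k-1$ inversions have
left position $i+1$. The remaining inversions depend only on the relative order of the last
$n-i-1$ values, so summing over that order gives a factor independent of $k$.
Thus the $k$th smallest unused value is chosen with conditional probability $q^{k-1}/[n-i]$.
It is at most $b$ precisely when $k\leq b-h_i$. Now sum over these $k$.
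\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\Delta_i=[h_i]-[i][b]/[n]$, and let $\E_i$ denote expectation given $\pi_1,\dots,\pi_i$.
Then $\Delta_0=0$ and, for $0\leq i<n$,
\begin{equation}
\label{eq:increment}
\Delta_{i+1}-\Delta_i\, =\, q^{h_i}\,\mathbf{1}\{\pi_{i+1}\leq b\}-q^i\,\frac{[b]}{[n]}\, .
\end{equation}
By Lemma \ref{lem:step} and the identity $q^k[m-k]=[m]-[k]$,
\begin{align*}
[n-i]\,\E_i(\Delta_{i+1}-\Delta_i)\,
&=\, q^{h_i}[b-h_i]-q^i[n-i]\,\frac{[b]}{[n]}\\
&=\, \big([b]-[h_i]\big)-\big([n]-[i]\big)\frac{[b]}{[n]}\, =\, -\Delta_i\, .
\end{align*}
In other words,
\begin{equation}
\label{eq:drift}
\E_i(\Delta_{i+1})\, =\, \Big(1-\frac1{[n-i]}\Big)\Delta_i\, ,
\end{equation}
and the factor in parentheses lies between $0$ and $1$, because $[n-i]\geq1$.
An indicator has variance at most $1/4$. So, by (\ref{eq:increment}), the conditional variance of
$\Delta_{i+1}$ is at most $q^{2h_i}/4$. Adding the square of the conditional mean gives
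$$
\E_i(\Delta_{i+1}^2)\, \leq\, \Delta_i^2+\tfrac14\max\{1,q^{2n}\}\, .
$$
Take expectations, and sum over $i=0,\dots,a-1$.
\end{proof}

\begin{remark}
Equation (\ref{eq:drift}) also gives $\E\big([h(a,b)]\big)=[a][b]/[n]$. We claim no novelty for this
formula. The law of $h(a,b)$ is $q$-hypergeometric \cite{StarrWalters,BufetovChen}, and $q$-moments of
such laws are a standard topic. See Charalambides \cite{Charalambides}.
\end{remark}

\section{The Limiting Density}

The continuum analogue of the $q$-integer is
$$
L(t)\, =\, \int_0^t e^{-\beta s}\,ds\, .
$$
Since $L'\geq e^{-|\beta|}$ on $[0,1]$, this function has a smooth inverse from $[0,L(1)]$ to $[0,1]$.
Guided by Proposition \ref{prop:key}, we define a smooth function $R:[0,1]^2\to[0,1]$ by
\begin{equation}
\label{eq:R}
L(R(x,y))\, =\, \frac{L(x)L(y)}{L(1)}\, .
\end{equation}
(This is Frank's copula \cite{Frank}, and it is the function called $R_\beta$ in \cite{StarrWalters}.)

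\begin{lemma}
\label{lem:density}
The function $u$ is a probability density on $[0,1]^2$, and its integral over $[0,x]\times[0,y]$ is
$R(x,y)$.
\end{lemma}

\begin{proof}
Since $L'=1-\beta L$, equation (\ref{eq:R}) gives $L(1)L'(R)=L(1)-\beta L(x)L(y)$. Call this positive
quantity $D$. Differentiating (\ref{eq:R}), we find
\begin{equation}
\label{eq:derivatives}
\frac{\partial R}{\partial x}\, =\, \frac{e^{-\beta x}L(y)}{D}\quad\text{and}\quad
\frac{\partial^2R}{\partial x\,\partial y}\, =\, \frac{L(1)\,e^{-\beta(x+y)}}{D^2}\, >\, 0\, .
\end{equation}
For $\beta=0$ the mixed derivative is $1$. For $\beta\neq0$ it equals (\ref{eq:u}), because
$\beta^2L(1)=2\beta e^{-\beta/2}\sinh(\beta/2)$ and
\begin{align*}
\beta D\, &=\, \big(e^{-\beta x}+e^{-\beta y}\big)-\big(e^{-\beta(x+y)}+e^{-\beta}\big)\\
&=\, 2e^{-\beta(x+y)/2}\,e^{-\beta/4}
\big(e^{\beta/4}\cosh(\beta(x-y)/2)-e^{-\beta/4}\cosh(\beta(x+y-1)/2)\big)\, .
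\end{align*}
The lemma follows by integrating, since $R(x,0)=R(0,y)=0$ and $R(1,1)=1$.
\end{proof}

\section{Proof of Main Result}
\label{sec:proof}

Take $q=q_n$. Since $n\ln q_n\to-\beta$, we have $q_n^{\lfloor ns\rfloor}\to e^{-\beta s}$ uniformly for
$s\in[0,1]$. In particular $q_n^{2n}$ is bounded and, uniformly for $0\leq k\leq n$,
$$
\frac{[k]}{n}\, =\, \int_0^{k/n}q_n^{\lfloor ns\rfloor}\,ds\, =\, L(k/n)+o(1)\, .
$$
Fix $x,y\in[0,1]$, and put $a=\lfloor nx\rfloor$, $b=\lfloor ny\rfloor$ and $h=h(a,b)$.
By the lower bound on $L'$, and by (\ref{eq:R}),
$$
e^{-|\beta|}\left|\frac hn-R(x,y)\right|\,
\leq\, \left|L(h/n)-\frac{L(x)L(y)}{L(1)}\right|\,
\leq\, \frac1n\left|[h]-\frac{[a][b]}{[n]}\right|+o(1)\, ,
$$
where the $o(1)$ is non-random. The first term on the right has second moment $O(1/n)$, by
Proposition \ref{prop:key}. Therefore
\begin{equation}
\label{eq:LLN}
\frac1n\,h(\lfloor nx\rfloor,\lfloor ny\rfloor)\, \to\, R(x,y)\quad\text{in probability.}
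\end{equation}

It remains to pass from rectangles to continuous functions. Let
$\mu_n=\frac1n\sum_{i=1}^n\delta_{(i/n,\pi_i/n)}$ and $d\mu=u\,dx\,dy$. By Lemma \ref{lem:density}, both
are probability measures on $(0,1]^2$, and (\ref{eq:LLN}) says that $\mu_n(A)\to\mu(A)$ in probability
for $A=(0,x]\times(0,y]$. By inclusion-exclusion, the same holds for every rectangle
$A=(x',x]\times(y',y]$. Since $f$ is uniformly continuous, some finite linear combination $g$ of
indicators of such rectangles satisfies $|f-g|\leq\epsilon/3$ on $(0,1]^2$. Then
$$
\PP_n^{q_n}\left\{\Big|\int f\,d\mu_n-\int f\,d\mu\Big|>\epsilon\right\}\,
\leq\, \PP_n^{q_n}\left\{\Big|\int g\,d\mu_n-\int g\,d\mu\Big|>\frac\epsilon3\right\}\, \to\, 0\, .
$$
This proves Theorem \ref{thm:main}. \qed

\section{Applications}

Place a particle at each site $i$ with $\pi_i\leq b$. The resulting configuration has the stationary
law of the exclusion process on $\{1,\dots,n\}$ with $b$ particles, jumping left at rate $1$ and right
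at rate $q$. We refer to Benjamini, Berger, Hoffman and Mossel \cite{BBHM} for this correspondence.
In this language $h(a,b)$ is the number of particles on the first $a$ sites. So, in the weakly
asymmetric regime $n(1-q_n)\to\beta$ with $b=\lfloor ny\rfloor$, equation (\ref{eq:LLN}) says that the
limiting density profile is $\rho(x;y)=\partial R/\partial x$. By (\ref{eq:derivatives}),
$$
\rho(x;y)\, =\, \frac{e^{-\beta x}L(y)}{L(1)-\beta L(x)L(y)}\, .
$$
This recovers the profile in Section 8 of \cite{Starr}, where it was found by integrating $u$.

\end{document}
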